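\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\bbar}{\overline{b}}
\newcommand{\scal}{\mathrm{Scal}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Penrose type inequalities for graphs: a short proof]
{A short proof of the Penrose type inequalities and their rigidity
for asymptotically hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dahl, Gicquaud and Sakovich bounded the mass of an asymptotically
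hyperbolic graph in $\bH^{n+1}$ from below in terms of the area of its
horizon, and identified the anti-de Sitter Schwarzschild metric as the case
of equality. We give a short proof of their theorem. The new step is the
proof of rigidity, where one integration by parts shows that the graph is
rotationally symmetric. It replaces both the theorem on the sign of the mean
curvature and the maximum principles used before. Beyond textbook
differential geometry and analysis, the whole proof uses only Minkowski's
inequality for Euclidean convex bodies.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Penrose conjecture predicts a lower bound for the mass of an initial data
set in terms of the area of its horizon. For time-symmetric, asymptotically
Euclidean data in dimension three it is a theorem of Huisken and Ilmanen
\cite{HI} and of Bray \cite{Bray}. For an asymptotically hyperbolic
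$n$-manifold with $\scal \geq -n(n-1)$, mass $m$ and outermost minimal
boundary $\Gamma$, the expected bound is
\begin{equation}\label{eqPenrose}
m \geq \frac12 \left( \alpha^{\frac{n-2}{n-1}} + \alpha^{\frac{n}{n-1}} \right),
\qquad \alpha = \frac{|\Gamma|}{\omega_{n-1}},
\end{equation}
where $\omega_{n-1}$ is the area of the unit sphere of $\bR^n$. A proof for
$n=3$ has been announced in \cite{OpenAI}.

Lam \cite{Lam} found that for a graph over $\bR^n$ the problem reduces to an
estimate for the total mean curvature of the horizon. Dahl, Gicquaud and
Sakovich \cite{DGS} carried this over to graphs over $\bH^n$. They obtained
three inequalities resembling \eqref{eqPenrose} and a rigidity statement,
which we recall as Theorem~\ref{thmMain}. De Lima and Gir\~ao \cite{LG2} then
proved \eqref{eqPenrose} for graphs with star-shaped mean convex horizon,
using inverse mean curvature flow and an inequality of Brendle, Hung and Wang
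\cite{BHW}. See \cite{Harvie, WanWang} for later work on the underlying
inequalities for hypersurfaces.

The hardest part of \cite{DGS} is rigidity. Its proof follows Huang and Wu
\cite{HW}, and \cite{LG2} relies on it as well. The difficulty is that the
equation $\scal = -n(n-1)$ need not be elliptic. One therefore first shows
that the mean curvature of the graph has a sign. This takes a structure
theorem for the set of geodesic points, the Morse--Sard theorem, a study of
level sets and a topological result on unbounded open sets. One then proves
interior and boundary maximum principles and slides the model graph until it
touches, with a separate argument for contact at infinity.

Our proof needs none of these steps. Let $f$ be the graphing function and $K$
an infinitesimal rotation. The function $u = Kf$ tends to zero at infinity
and solves a linear equation $\divg(\theta^2 T \nabla u) = 0$, where
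$\theta>0$ and $T$ is the Newton tensor of the graph. On the region where the
mean curvature is positive, $T$ is positive semi-definite, and $T$ vanishes
where the mean curvature does. So we can integrate by parts over this region
without knowing its shape. It follows that $f$ is radial on every annulus
where $T$ is positive definite. On a radial solution $T$ is explicit and
never degenerates, so the symmetry spreads from the horizon to infinity.

Dividing a solution of a linearized equation by a positive solution is a
familiar way to prove symmetry, see \cite{BCN, AC}. The pointwise properties
of $T$ just mentioned are used in \cite{HW, DGS}. Extending a field
$T\nabla u$ by zero across the set where $T$ vanishes is a device that also
appears in the recent preprint \cite{Convexity}, on convexity of
hypersurfaces.

For the inequalities we give short versions of known arguments. The long
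computation of the scalar curvature in \cite{DGS} is replaced by Reilly's flux
identity \cite{Reilly}, as was done by de Lima and Gir\~ao \cite{LG1}. Instead
of quoting the Sobolev inequality of \cite{MS, HS}, we prove the one case we
need by the method of those papers. The projection to Euclidean space is that
of \cite{DGS}, see also \cite{Gibbons, BW}. We compute it in Minkowski space,
where it also gives the bound on the support function for which \cite{DGS}
quote a theorem of Borisenko and Miquel.

Section~\ref{secPrelim} contains the definitions and the statement of the
theorem. The mass formula is derived in Section~\ref{secScal}, the
inequalities in Section~\ref{secPenrose}, and rigidity in
Section~\ref{secRigidity}.

\section{Preliminaries}\label{secPrelim}

\subsection{The mass}

Throughout, $n \geq 3$. We write the metric of $\bH^n$ as
$b = dr^2 + \rho^2 \sigma$, where $r$ is the distance from the origin,
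$\rho = \sinh r$ and $\sigma$ is the round metric of $S^{n-1}$. The ball and
the sphere of radius $r$ about the origin are $B_r$ and $S_r$. The function
$V = \cosh r$ satisfies $\hess V = V b$ and $|dV|^2 = V^2-1$. Operators, norms
and measures refer to $b$ unless marked otherwise, and we use $b$ to identify
vectors with $1$-forms.

Consider a metric $g = b+e$ defined outside a large ball $B$. The decay
conditions we impose are
\begin{equation}\label{eqDecay}
\begin{gathered}
|e| \to 0 \text{ at infinity}, \\
\int_{\bH^n \setminus B}
\left( |e|^2 + |\nabla e|^2 + |\scal + n(n-1)| \right) V \, d\mu < \infty,
\end{gathered}
\end{equation}
where $\scal$ is the scalar curvature of $g$. Put
\[
\bU = V (\divg e - d \tr e) + (\tr e)\, dV - e(\nabla V, \cdot).
\]
The flux of $\bU$ through $S_r$ has a limit as $r \to \infty$, which is the
value at $V$ of the mass functional of Chru\'sciel and Herzlich \cite{CH}. The
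coordinates are called \emph{balanced} when this value computes the mass $m$,
that is, when
\begin{equation}\label{eqMass}
2(n-1)\omega_{n-1}\, m = \lim_{r \to \infty} \int_{S_r} \bU(\partial_r) \, d\mu .
\end{equation}
This formula is all we use about $m$.

\subsection{Graphs with a horizon}\label{secGraphs}

We represent $\bH^{n+1}$ as $\bH^n \times \bR$ with the metric
$\bbar = b + V^2 ds^2$. The field $\partial_s$ is Killing and the slices
$\{s = \text{const}\}$ are totally geodesic.

Let $\Omega \subset \bH^n$ be a bounded open set with smooth boundary. Let
$\nu$ be its outward unit normal, $S = \nabla \nu$ the second fundamental form
of $\partial\Omega$ and $H = \tr S$. We say that $\Omega$ is \emph{h-convex}
if it is convex and $S \geq b$ on $T\partial\Omega$.

Let $f : \bH^n \setminus \Omega \to \bR$ be continuous, and smooth away from
$\partial \Omega$. We identify its graph $\Sigma$ with
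$\bH^n \setminus \Omega$. The induced metric and the upward unit normal are
\[
g = b + V^2 df \otimes df, \qquad
N = \frac{V^{-1} \partial_s - V \nabla f}{W}, \qquad
W = \sqrt{1 + V^2 |df|^2}.
\]
We call $f$ \emph{asymptotically hyperbolic} if $e = V^2 df \otimes df$
satisfies \eqref{eqDecay}, and \emph{balanced} if the coordinates given by
this identification are balanced.

We call $\partial \Omega$ a \emph{horizon} if $f$ is locally constant on it
and $|df| \to \infty$ there, so that $\Sigma$ meets the slices orthogonally
along $\partial\Sigma$ and $\partial \Sigma$ is minimal in $\Sigma$. Here
$\Sigma$ is understood to be a $C^2$ hypersurface with boundary. This
convention is explicit in \cite[Definition~2.1]{HW}. It is implicit in
\cite{DGS}, where it gives meaning to the mean curvature of the horizon and is
used in Section~4.1 and Proposition~5.11.

Along a horizon $N = \pm \nu$, and $\partial_s$ is tangent to $\Sigma$. Thus
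$s|_\Sigma$ has no critical points on $\partial \Sigma$. Its level sets near
$\partial\Sigma$ form a family of hypersurfaces $\Gamma_\tau$, $\tau>0$, on
which $f$ is locally constant and which converge to $\partial \Omega$ in $C^2$
as $\tau \to 0$.

\begin{theorem}[{\cite[Theorem~2.1]{DGS}}]\label{thmMain}
Let $\Omega \subset \bH^n$ be a bounded open set with smooth boundary which
contains $B_{r_0}$, and set $\alpha = |\partial \Omega| / \omega_{n-1}$. Let
$f : \bH^n \setminus \Omega \to \bR$ be asymptotically hyperbolic and
balanced, with horizon $\partial \Omega$ and with $\scal \geq -n(n-1)$.
\begin{itemize}
\item If $H \geq 0$, then
\begin{equation}\label{eqMain1}
m \geq \frac{n-2}{2^n (n-1) n^{\frac{n}{n-1}}} \, V(r_0) \, \alpha^{\frac{n-2}{n-1}}
\qquad \text{and} \qquad
m \geq \frac12 V(r_0) \, \alpha .
\end{equation}
\item If $\Omega$ is h-convex, then
\begin{equation}\label{eqMain2}
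m \geq \frac12 \left( \alpha^{\frac{n-2}{n-1}} + \alpha \sinh r_0 \right).
\end{equation}
In the case of equality, $\Sigma$ is isometric to the slice $t=0$ of the
anti-de Sitter Schwarzschild space-time of mass $m$, outside its horizon.
\end{itemize}
\end{theorem}

For the last statement \cite{DGS} also assume that the outward derivative of
$f$ tends to $+\infty$ at $\partial \Omega$. We do not need this.

\subsection{The anti-de Sitter Schwarzschild metric}

The slice referred to in the theorem is $\{\rho \geq \rho_0\} \times S^{n-1}$
with the metric
\begin{equation}\label{eqAdS}
\frac{d\rho^2}{1 + \rho^2 - 2m \rho^{2-n}} + \rho^2 \sigma,
\end{equation}
where $\rho_0$ is the positive zero of the denominator. Since
$2m = \rho_0^{n-2} + \rho_0^n$, it gives equality in \eqref{eqMain2} with
$\sinh r_0 = \rho_0$.

\section{Scalar curvature and mass of a graph}\label{secScal}

\subsection{The scalar curvature as a divergence}

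Let $A = -\overline{\nabla} N$ be the shape operator of $\Sigma$, let
$\Sbar = g(A\,\cdot, \cdot)$ and $\Hbar = \tr A$, and let
\[
T = \Hbar I - A
\]
be the Newton tensor. The equations of Gauss and Codazzi give
\begin{equation}\label{eqGC}
\tr (TA) = \Hbar^2 - |A|_g^2 = \scal + n(n-1), \qquad \divg^g T = 0 .
\end{equation}
Along $\Sigma$ we split $\partial_s = X + \theta N$ into tangential and normal
parts. Since $\partial_s$ is $\bbar$-dual to $V^2 ds$,
\[
X = V^2 \nabla^g f = V^2 W^{-2} \nabla f, \qquad \theta = V/W .
\]

\begin{lemma}\label{lmDiv}
The field $J = W^{-2} \bU$ satisfies
\begin{equation}\label{eqDiv}
\divg J = V \left( \scal + n(n-1) \right).
\end{equation}
If $f$ is constant on a hypersurface of $\bH^n \setminus \overline{\Omega}$
with unit normal $\nu$ and mean curvature $H$, then on this hypersurface
\begin{equation}\label{eqFlux}
J(\nu) = (1 - W^{-2}) V H .
\end{equation}
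\end{lemma}

\begin{proof}
Inserting $e = V^2 df \otimes df$ in the definition of $\bU$ gives
\begin{equation}\label{eqU}
\bU = V^3 \left( \Delta f \, df - \hess f (\nabla f, \cdot) \right)
+ V^2 \left( \langle dV, df \rangle \, df - |df|^2 dV \right).
\end{equation}
On a hypersurface where $f$ is constant we have $\nabla f = df(\nu)\nu$ and
$\Delta f - \hess f(\nu,\nu) = H \, df(\nu)$. Hence $\bU(\nu) = V^3 |df|^2 H$,
which is \eqref{eqFlux}.

The Hessians of $f$ and $s$ for the warped product $\bbar$ are
$\hess f + V \langle dV, df \rangle \, ds^2$ and
$-V^{-1}(dV \otimes ds + ds \otimes dV)$. The form $\Sbar$ is $V/W$ times the
restriction of their difference to $\Sigma$, so
\[
W \Sbar = V \hess f + dV \otimes df + df \otimes dV
+ V^2 \langle dV, df \rangle \, df \otimes df .
\]
At a given point choose a $b$-orthonormal basis $E_1, \dots, E_n$ with
$\nabla f = |df| E_1$. In this basis $g = \diag(W^2, 1, \dots, 1)$, and
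therefore
\[
W\, T E_1 = W \sum_{i > 1} \left( \Sbar_{ii} E_1 - \Sbar_{1i} E_i \right)
= \sum_{i>1} \left( V f_{ii} E_1 - (V f_{1i} + |df| V_i) E_i \right),
\]
where subscripts on $f$ and $V$ denote covariant derivatives. Multiplied by
$V^2 |df|$, the last expression becomes \eqref{eqU}. Thus $J = W\, TX$.

As $\partial_s$ is Killing, the symmetric part of $\nabla^g X$ is $\theta A$.
Using $d\mu^g = W d\mu$ and \eqref{eqGC} we get
\[
\divg J = W \divg^g (TX) = W \theta \tr(TA) = V (\scal + n(n-1)). \qedhere
\]
\end{proof}

\subsection{The mass formula}

\begin{proposition}\label{propMass}
If $f$ is asymptotically hyperbolic and balanced, with horizon
$\partial \Omega$, then
\begin{equation}\label{eqMassFormula}
2(n-1) \omega_{n-1}\, m
= \int_{\bH^n \setminus \Omega} V (\scal + n(n-1)) \, d\mu
+ \int_{\partial \Omega} V H \, d\mu .
\end{equation}
\end{proposition}

\begin{proof}
We have $|\bU - J| \leq |e|\, |\bU| \leq C V (|e|^2 + |\nabla e|^2)$, which is
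integrable near infinity. So the integral of $|\bU - J|$ over $S_{r_j}$ tends
to zero for some sequence $r_j \to \infty$, and \eqref{eqMass} gives
\begin{equation}\label{eqInfinity}
\int_{S_{r_j}} J(\partial_r) \, d\mu \to 2(n-1) \omega_{n-1}\, m .
\end{equation}
By \eqref{eqFlux}, the flux of $J$ through $\Gamma_\tau$ tends to
$\int_{\partial \Omega} VH \, d\mu$ as $\tau \to 0$. Now integrate
\eqref{eqDiv} between $\Gamma_\tau$ and $S_{r_j}$ and pass to the limit.
\end{proof}

\section{Penrose type inequalities}\label{secPenrose}

When $\scal \geq -n(n-1)$, the first integral in \eqref{eqMassFormula} is
non-negative, and it remains to estimate the second. In this section we write
$\Gamma = \partial \Omega$ and $k = n-1$.

\subsection{Mean convex horizons}

Since $V \geq V(r_0)$ on $\Gamma$, both inequalities in \eqref{eqMain1} follow
from \eqref{eqMassFormula} and the next lemma.

\begin{lemma}\label{lmMeanConvex}
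If $H \geq 0$, then
\[
\int_\Gamma V H \, d\mu \geq (n-1) \int_\Gamma V \, d\mu
\qquad \text{and} \qquad
\int_\Gamma H \, d\mu \geq
\frac{n-2}{2^{n-1} n^{\frac{n}{n-1}}} \, \omega_{n-1} \, \alpha^{\frac{n-2}{n-1}} .
\]
\end{lemma}

\begin{proof}
For the first inequality, integrate
$\Delta^\Gamma V = kV - H \, dV(\nu) \geq kV - HV$ over $\Gamma$.

For the second, let $\lambda$ be the average of $H$ over $\Gamma$. For
$x \in \Gamma$, let $a_x(t)$ be the area of the part of $\Gamma$ at distance
$\leq t$ from $x$ in $\bH^n$, and let $h_x(t)$ be the integral of $H$ over the
part at distance $< t$. We claim that for some $x$,
\begin{equation}\label{eqGoodPoint}
h_x(t) \leq \lambda \, a_x(2t) \qquad \text{for all } t > 0 .
\end{equation}
Otherwise the inequality fails at each $x$ for some radius $t(x)$. Failure at
a fixed radius is an open condition on $x$, so by compactness we may assume
that $t(x)$ takes finitely many values. Choose $x_1, x_2, \dots$ in turn, with
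$t_j = t(x_j)$ maximal subject to $d(x_i, x_j) > 2 t_i$ for all $i<j$. The
balls of radius $t_j$ about the $x_j$ are disjoint, so the process stops, and
then the closed balls of radius $2t_j$ cover $\Gamma$. This gives the
contradiction
\[
\lambda |\Gamma| \geq \sum_j h_{x_j}(t_j) > \lambda \sum_j a_{x_j}(2t_j)
\geq \lambda |\Gamma| .
\]

Fix $x$ satisfying \eqref{eqGoodPoint}, drop it from the notation, and let
$\ell = d(x, \cdot)$. From $\hess (\ell^2/2) \geq b$ we get
$\Delta^\Gamma (\ell^2/2) \geq k - H \ell$. Integrating over
$\Gamma \cap \{\ell < t\}$ and using the coarea formula, we find
$t a'(t) \geq k a(t) - t h(t)$ for almost every $t$. In other words,
$\Theta(t) = t^{-k} a(t)$ satisfies $\Theta' \geq -t^{-k} h$, and this may be
integrated because $a$ is non-decreasing. Now
$\Theta(t) \leq |\Gamma| t^{-k}$, and $\Theta(0^+)$ is the volume $\beta_k$ of
the unit ball of $\bR^k$. Hence $M = \sup \Theta$ is finite,
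$M \geq \beta_k$, and by \eqref{eqGoodPoint}
\[
M \leq \int_0^\infty \frac{h(t)}{t^k} \, dt
\leq 2^{k-1} \lambda \int_0^\infty \min \left( M, \frac{|\Gamma|}{t^k} \right) dt
= \frac{2^{k-1} k}{k-1} \, \lambda \, M^{1 - \frac1k} |\Gamma|^{\frac1k} .
\]
Therefore
\[
\int_\Gamma H \, d\mu = \lambda |\Gamma|
\geq \frac{k-1}{2^{k-1} k} \, \beta_k^{\frac1k} \, |\Gamma|^{1 - \frac1k} .
\]
Finally $\omega_{n-1} = n \beta_n \leq 2n \beta_k$, so
$\beta_k^{1/k} \geq \frac12 (\omega_{n-1}/n)^{1/k}$. Together with $k<n$ this
gives the stated constant.
\end{proof}

\subsection{Projecting to Euclidean space}

Minkowski's inequality \cite[Chapter~7]{Schneider} states that the mean
curvature $\widetilde{H}$ of the smooth boundary $\widetilde{\Gamma}$ of a
convex body in $\bR^n$ satisfies
\begin{equation}\label{eqMinkowski}
\int_{\widetilde{\Gamma}} \widetilde{H} \, d\widetilde{\mu}
\geq (n-1) \omega_{n-1}
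\left( |\widetilde{\Gamma}| / \omega_{n-1} \right)^{\frac{n-2}{n-1}} .
\end{equation}

\begin{lemma}\label{lmConvex}
If $\Omega$ is h-convex and contains $B_{r_0}$, then
\[
\int_\Gamma V H \, d\mu \geq (n-1) \omega_{n-1}
\left( \alpha^{\frac{n-2}{n-1}} + \alpha \sinh r_0 \right),
\]
and equality implies $\Omega = B_{r_0}$.
\end{lemma}

\begin{proof}
View $\bH^n$ as the hyperboloid $\langle x, x \rangle = -1$ in $\bR^{n,1}$,
with time coordinate $V$. Dropping this coordinate maps $\Omega$ onto a domain
$\widetilde{\Omega} \subset \bR^n$ which contains the ball of radius
$\sinh r_0$ about $0$. We identify its boundary $\widetilde{\Gamma}$ with
$\Gamma$, and set
\[
p = dV(\nu), \qquad
q = \sqrt{V^2 - p^2} = \sqrt{1 + |\nabla^\Gamma V|^2} \geq 1 .
\]
The metric of $\widetilde{\Gamma}$ is
$\widetilde{b} = b + dV \otimes dV \geq b$, with area element
$d\widetilde{\mu} = q \, d\mu$. The vector
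\[
\widetilde{\nu} = (V \nu - p x)/q \in \bR^{n,1}
\]
has length one, is orthogonal to $T\Gamma$, has no time component, and
satisfies $\langle \widetilde{\nu}, \nu \rangle > 0$. So it is the outward
normal of $\widetilde{\Gamma}$. Differentiating it, we see that
$\widetilde{\Gamma}$ has second fundamental form $(VS - p b)/q$. This is
positive definite since $S \geq b$ and $p < V$. Hence $\widetilde{\Omega}$ is
convex, and
\[
\widetilde{H} \, d\widetilde{\mu}
= \tr^{\widetilde{b}} (VS - p b) \, d\mu \leq (VH - k p) \, d\mu .
\]
By convexity, the support function $\langle x, \widetilde{\nu} \rangle = p/q$
of $\widetilde{\Omega}$ is at least $\sinh r_0$. Thus $p \geq \sinh r_0$, and
\[
\int_\Gamma VH \, d\mu \geq
\int_{\widetilde{\Gamma}} \widetilde{H} \, d\widetilde{\mu} + k |\Gamma| \sinh r_0 .
\]
The inequality now follows from \eqref{eqMinkowski} and
$|\widetilde{\Gamma}| \geq |\Gamma|$. Equality forces $p \equiv \sinh r_0$. At
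a point of $\Gamma$ farthest from the origin we have $p = \sinh r$, so in that
case $\Omega = B_{r_0}$.
\end{proof}

Together with \eqref{eqMassFormula} this proves \eqref{eqMain2}. It also shows
that equality in \eqref{eqMain2} forces $\scal \equiv -n(n-1)$ and
$\Omega = B_{r_0}$.

\section{Rigidity}\label{secRigidity}

In this section $f$ is as in Theorem~\ref{thmMain}, with
$\scal \equiv -n(n-1)$ and $\Omega = B_{r_0}$. By \eqref{eqGC} we have
$|A|_g = |\Hbar|$, so
\begin{equation}\label{eqSign}
T \geq 0 \ \text{ where } \Hbar > 0, \qquad T = 0 \ \text{ where } \Hbar = 0 .
\end{equation}

We recall the Jacobi equation for the scalar curvature \cite{Reilly}. If a
hypersurface of $\bH^{n+1}$ moves with velocity $\psi N$, its shape operator
has derivative $\dot{A} = \hess^g \psi + \psi (A^2 - I)$. By \eqref{eqGC}, its
scalar curvature has derivative $2 \tr (T \dot{A}) = 2 L \psi$, where
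\[
L \psi = \divg^g (T \nabla^g \psi) + \tr \left( T (A^2 - I) \right) \psi .
\]
The flow of a Killing field preserves the equation $\scal \equiv -n(n-1)$, and
its tangential part only reparametrizes $\Sigma$. So the normal component
$\psi$ of any Killing field satisfies $L \psi = 0$ in the interior of
$\Sigma$.

\begin{lemma}\label{lmSymmetry}
If $r > r_0$ and $T$ is positive definite at every point of $S_r$, then $f$ is
constant on $S_r$.
\end{lemma}

\begin{proof}
Let $K$ be an infinitesimal rotation of $\bH^n$ about the origin, and let
$u = Kf$. Since $|K| \leq C V$, condition \eqref{eqDecay} gives
$|u| \leq C V |df| \to 0$ at infinity. Since $KV = 0$, the field $K$ is also
Killing for $\bbar$. Thus $\theta = \bbar(\partial_s, N)$ and
$\psi = -\bbar(K, N) = \theta u$ both lie in the kernel of $L$, and the vector
field
\[
Z = T (\theta \nabla^g \psi - \psi \nabla^g \theta) = \theta^2 \, T \nabla^g u
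\]
satisfies $\divg^g Z = \theta L\psi - \psi L \theta = 0$. The first expression
shows that $Z$ is continuous up to $\partial \Sigma$. There
$N = \pm \partial_r$, so $\theta = \psi = 0$ and $Z = 0$.

Given $\varepsilon > 0$, choose a bounded smooth function
$\varphi : \bR \to \bR$ which vanishes on $[-\varepsilon, \varepsilon]$ and
has $\varphi' > 0$ elsewhere. Let $P$ be the open set of interior points of
$\Sigma$ where $\Hbar > 0$. Define $Z_+ = \varphi(u) Z$ on $P$ and $Z_+ = 0$
outside $P$. This field has bounded support because $u \to 0$. It is locally
Lipschitz in the interior of $\Sigma$. Indeed, in a chart, a segment leaving
$P$ meets $\{\Hbar = 0\}$, where the smooth field $\varphi(u) Z$ vanishes by
\eqref{eqSign}. The derivative of a Lipschitz field vanishes almost everywhere
on its zero set, so $\divg^g Z_+ = 0$ almost everywhere outside $P$. On $P$,
\begin{equation}\label{eqEnergy}
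\divg^g Z_+ = \varphi'(u) \, \theta^2 \, g(T \nabla^g u, \nabla^g u) \geq 0 .
\end{equation}
By the divergence theorem, the integral of $\divg^g Z_+$ over the exterior of
$\Gamma_\tau$ is at most
$|\Gamma_\tau| \, \sup |\varphi| \, \sup_{\Gamma_\tau} |Z|_g$, which tends to
zero with $\tau$. Hence \eqref{eqEnergy} vanishes identically on $P$.

An interior point where $T$ is positive definite lies in $P$, because
$\tr T = (n-1) \Hbar$. As $\varepsilon$ is arbitrary, at such a point either
$u = 0$ or $du = 0$. So $u^2$ is constant on $S_r$. At a maximum point of
$f|_{S_r}$ we have $u = 0$, and therefore $Kf = 0$ on all of $S_r$. This holds
for every $K$, which proves the lemma.
\end{proof}

The following result completes the proof of Theorem~\ref{thmMain}.

\begin{theorem}\label{thmRigidity}
Let $f : \bH^n \setminus B_{r_0} \to \bR$ be asymptotically hyperbolic and
balanced, with horizon $S_{r_0}$ and with $\scal \equiv -n(n-1)$. Then $f$ is
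radial and $g$ is the metric \eqref{eqAdS}.
\end{theorem}

\begin{proof}
Suppose that along some sphere $S_r$ the function $f$ is constant and
$N = c_0 V^{-1} \partial_s - c \, \partial_r$, with constants $c_0$ and $c$.
The unit normal $V^{-1}\partial_s$ of a slice is parallel along that slice.
Hence the directions tangent to $S_r$ are principal for $\Sigma$, with
curvature $\kappa = c \coth r$. If $\kappa \neq 0$, the equation
$\Hbar^2 = |A|_g^2$ shows that the remaining principal curvature is
$-\frac{n-2}{2} \kappa$. The eigenvalues of $T$ are then
\begin{equation}\label{eqEigen}
\tfrac{n-2}{2} \, \kappa \qquad \text{and} \qquad (n-1) \kappa .
\end{equation}

This applies to the horizon, where $c = \pm 1$. Replacing $f$ by $-f$ if
necessary, we may assume that $c = 1$ there, so that $T$ is positive definite
near $\partial \Sigma$. Let $R \in (r_0, \infty]$ be maximal such that $T$ is
positive definite on $\{r_0 \leq r < R\}$. By Lemma~\ref{lmSymmetry}, $f$ is
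radial on this annulus. So the previous paragraph applies to each of its
spheres, with $c^2 = 1 - W^{-2}$.

By \eqref{eqDiv} and \eqref{eqInfinity}, the flux of $J$ through every sphere
$S_r$, $r>r_0$, is $2(n-1) \omega_{n-1} m$. For $r<R$ we can also compute it
from \eqref{eqFlux}, with $H = (n-1) V/\rho$. The result is
\begin{equation}\label{eqRadial}
V^2 (1 - W^{-2}) = 2m \rho^{2-n} \qquad \text{for } r_0 < r < R .
\end{equation}
Letting $r \to r_0$ shows that $m > 0$ and $\sinh r_0 = \rho_0$. Since
$\kappa = cV/\rho$ is continuous and positive at $r_0$, we get
$\kappa = \sqrt{2m} \, \rho^{-n/2}$ for $r_0\leq r<R$.

If $R$ were finite, the eigenvalues \eqref{eqEigen} would have positive limits
as $r \to R$. Then $T$ would be positive definite on $S_R$, hence on a
neighborhood of $S_R$, contrary to the choice of $R$. So $R = \infty$ and $f$
is radial. Finally $g = W^2 V^{-2} d\rho^2 + \rho^2 \sigma$, and
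\eqref{eqRadial} says that $V^2 W^{-2} = 1 + \rho^2 - 2m \rho^{2-n}$.
\end{proof}

\begin{remark}
The equality case of \eqref{eqPenrose} in \cite{LG2} is also reduced to
$\scal \equiv -n(n-1)$ with a round horizon centered at the origin.
Theorem~\ref{thmRigidity} can therefore replace the argument of
\cite{HW, DGS} there too.
\end{remark}

\end{document}
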